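\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\inv{^{-1}}
\def\Ga{\Gamma}
\def\Go{\Gamma_0}
\def\La{\Lambda}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\sS{\mathscr S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Local isomorphism of simple groups]{Local isomorphism of simple groups built from semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{22D05, 20E08, 03E15}

\begin{abstract}
We show that the compactly generated, simple, totally disconnected locally compact groups cannot be classified up to local isomorphism by real-valued Borel invariants. In fact, isomorphism of countable graphs is Borel reducible to local isomorphism of compactly presented simple groups acting on one fixed locally finite tree. The groups are made from Hecke pairs $(N\rtimes\La,\Go)$ with $\Go\subset N$.
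\end{abstract}

\maketitle

\section*{Introduction}

Two totally disconnected locally compact groups are {\em locally isomorphic} if they have isomorphic compact open subgroups. Let $\sS$ denote the class of totally disconnected locally compact groups that are compactly generated, topologically simple and not discrete. It contains the simple algebraic groups over non-archimedean local fields, the Neretin groups, and many groups of automorphisms of trees and buildings. We refer to \cite{crw,cw} for its place in the general structure theory.

The local isomorphism class is the substitute for the Lie algebra in this setting, and for groups in $\sS$ it has strong global consequences \cite{bew,cdm,crw}. Smith \cite{smi} proved that $\sS$ has $2^{\aleph_0}$ isomorphism classes, but he did so with groups that are locally isomorphic to each other. This left the problem of whether $\sS$ can be classified up to local isomorphism, see \cite{cw}. The first test is whether there are uncountably many classes, which is asked in \cite{cm}. We recall a 2026 announcement \cite{cas} that there are $2^{\aleph_0}$. We have not been able to consult it, and we claim no priority for that count. A count does not decide the classification problem, because the classes might still be parametrized by real numbers.

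Our main result, Theorem \ref{mainthm}, rules out any such parametrization. It assigns to each countable graph, in a Borel way, a closed cocompact simple group of automorphisms of a fixed locally finite tree, so that two graphs are isomorphic exactly when their groups are locally isomorphic. Thus, already for compactly presented groups in $\sS$, local isomorphism is at least as complicated as isomorphism of countable structures of any kind, and it is not a Borel relation. Isomorphism of the same groups is a Borel relation (Remark \ref{isoborel}).

Our groups are built from the kind of Hecke pair studied by Laca and Larsen \cite{ll}: a semidirect product $\Ga$ with normal part $N$, and a subgroup $\Go$ of $N$ that need not be normal in $N$. They reconstruct the Hecke algebra of $(\Ga,\Go)$ from the smaller pair $(N,\Go)$ and the way $\Go$ is moved around inside $N$. A similar reduction to the normal part holds for the action of $\Go$ on $\Ga/\Go$, rather than for the algebra spanned by its orbits. It shows that the local structure of our groups is governed by the position of the translates of $\Go$ in $N$, and forgets most of the action that produces them. Our $N$ is compact, so the contracting semigroups of \cite{ll} are absent, and we use none of its theorems.

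The step from a permutation group to a simple group is the construction of Burger--Mozes \cite{bm} and Smith \cite{smi}, see also \cite{rs}, and the argument for simplicity is that of Tits \cite{tit}. Countable graphs have been coded into vertex-transitive graphs by Clemens \cite{cle}, and into profinite groups by Kechris, Nies and Tent \cite{knt}. What we add is a coding that survives compact generation and simplicity, and that can be read from an arbitrarily small open subgroup.

\section{Simple groups built from semidirect products}

Throughout, $\La:=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle$, and homomorphisms of topological groups are continuous.

\begin{definition}
Let $\La$ act by automorphisms on a profinite group $N$, and topologize $\Ga:=N\rtimes\La$ so that $N$ is open. We call $(\Ga,\Go)$ a {\em reduced pair} if $\Go$ is an open subgroup of $N$ and $\Ga$ acts faithfully on $\Ga/\Go$.
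\end{definition}

Since $\Go$ is compact and open, this is a Hecke pair. The reduction to the normal part is the isomorphism of $N$-sets
\begin{equation}\label{reduction}
\bigsqcup_{\lambda\in\La}N/\lambda\Go\lambda\inv\ \cong\ \Ga/\Go,
\qquad n(\lambda\Go\lambda\inv)\mapsto n\lambda\Go .
\end{equation}

\noindent{\bf Notation.} We put $\Ga_i:=N\rtimes\langle s_i\rangle$ for $i=1,2,3$, and $\Omega:=\bigsqcup_{i=0}^3\Ga/\Ga_i$. The points of $\Ga/\Ga_i$ have {\em type} $i$, and $\omega_i$ is the trivial coset.
\smallskip

The Cayley graph of $\La$ is a trivalent tree, whose vertices we call {\em nodes}. Subdivide each of its edges by a {\em midpoint}, and attach one leaf for each point of $\Omega$: join $n\lambda\Go$ to the node $\lambda$, and for $i\geq1$ join $\lambda\Ga_i$ to the midpoint of $\{\lambda,\lambda s_i\}$. This gives a locally finite tree $Y$ on which $\Ga$ acts faithfully. The stabilizer of every node is the compact group $N$, and $N$ moves only leaves of type $0$.

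Next we glue copies of $Y$, called {\em sheets}. Start with one sheet. At each leaf $\omega$ that so far lies in a single sheet, attach two new sheets by their own leaves $\omega$, and repeat indefinitely. The result is a tree $T$. The glued leaves are called {\em joints}, and each of them has a type. Joints and midpoints have degree $3$, and nodes have degree $3+[N:\Go]$. Each sheet $A$ comes with a chart $\kappa_A:Y\to A$.

\begin{definition}(cf.\ \cite{bm,smi})
The group $G=G(\Ga,\Go)$ consists of the automorphisms $g$ of $T$ that permute the sheets and satisfy
\[
g_A:=\kappa_{gA}\inv\, g\,\kappa_A\in\Ga\qquad\text{for every sheet }A.
\]
\end{definition}

The sheet $gA$ is determined by the image of one node of $A$, and the elements of $\Ga$ sending a given node to another form a compact set. Hence $G$ is closed in $\Aut(T)$. It preserves the types of joints.

\begin{lemma}\label{extension}
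Let $Z$ be a nonempty connected union of sheets, and let $f:Z\to T$ be an injective map of graphs that sends each sheet $A\subset Z$ onto a sheet, with $f_A\in\Ga$. Then $f$ extends to an element of $G$.
\end{lemma}

\begin{proof}
At each joint $c\in Z$, match the sheets through $c$ that are not in $Z$ with the sheets through $f(c)$ that are not in $f(Z)$. Suppose $A$ is matched with $A'$. Since $c$ and $f(c)$ have the same type, there is $\gamma\in\Ga$ such that $\kappa_{A'}\gamma\kappa_A\inv$ sends $c$ to $f(c)$, and we extend $f$ to $A$ by this map. Iterating, we obtain a locally bijective map $T\to T$, which is an automorphism because $T$ is a tree.
\end{proof}

A {\em branch} at a joint $c$ is one of the three components of $T\setminus\{c\}$, together with $c$. An automorphism is {\em supported} in a set if it fixes all vertices outside that set. The first two of the following facts come from the lemma, and the third from the definition of $G$.
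\begin{enumerate}
\item[(a)] $G$ is transitive on nodes, and on the pairs formed by a joint of a given type and a branch at it. The stabilizer of a sheet $A$ maps onto $\Ga$ under $g\mapsto g_A$.
\item[(b)] Any two branches at a joint are interchanged by an element of $G$ that fixes the third pointwise.
\item[(c)] Suppose $g\in G$ preserves a union $E$ of sheets and fixes the joints that $E$ shares with the other sheets. Then the map equal to $g$ on $E$ and to the identity elsewhere is in $G$.
\end{enumerate}

\begin{proposition}\label{simple}
The group $G$ is cocompact in $\Aut(T)$, compactly presented, not discrete, and simple as an abstract group. In particular $G\in\sS$.
\end{proposition}

\begin{proof}
By (a) the closed group $G$ acts cocompactly on the locally finite tree $T$. So it is cocompact in $\Aut(T)$, and it is compactly presented because it acts properly and cocompactly on a tree, see \cite{ch}. Applying (b) at distant joints shows that $G$ is not discrete.

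Let $G^+$ be generated by the stabilizers of the pairs $(c,A)$, where $c$ is a joint of a sheet $A$. Since $\Ga_1,\Ga_2,\Ga_3$ generate $\Ga$, the group $G^+$ contains the stabilizer of each sheet. By (b) it is transitive on sheets, so $G^+=G$. In view of (c), it remains to prove that a nontrivial normal subgroup $M$ contains every $g\in G$ supported in a set $E$ that is either a branch or the union of two branches at a joint.

By (a) and (b), $G$ preserves no proper nonempty subtree and no end of $T$. A nontrivial normal subgroup of such a group has the same property, and therefore contains a translation \cite[3.4 and 4.4]{tit}. Let $m\in M$ be a translation and let $c$ be any joint. Some component of $T\setminus\{c\}$ misses the axis of $m$. It contains joints of every type, and at each of them the two branches not containing $c$ also miss the axis. After conjugating $g$ by means of (a), we may thus assume that $E$ misses the axis. The sets $m^jE$ then project to distinct vertices of the axis, so they are disjoint and $h:=\prod_{j\geq0}m^jgm^{-j}$ converges in $G$. Hence $g=(hmh\inv)m\inv\in M$.
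\end{proof}

The next proposition says how little of the action of $\La$ is seen locally. No compatibility is required between the data for different values of $i$.

\begin{proposition}\label{flexible}
Let $(N\rtimes\La,\Go)$ and $(N'\rtimes\La,\Go')$ be reduced pairs, with groups $G$ and $G'$. Suppose that for $i=1,2,3$ there are an isomorphism $\phi_i:N\to N'$ and a permutation $b_i$ of $\La$ fixing $1$ such that
\begin{gather*}
\phi_i(s_ins_i)=s_i\phi_i(n)s_i,\qquad b_i(s_i\lambda)=s_ib_i(\lambda),\\
\phi_i(\lambda\Go\lambda\inv)=b_i(\lambda)\,\Go'\,b_i(\lambda)\inv
\end{gather*}
for all $n\in N$ and $\lambda\in\La$. Then $G$ and $G'$ are locally isomorphic.
\end{proposition}

\begin{proof}
By \eqref{reduction}, the formulas
\[
\beta_i(n\lambda\Go):=\phi_i(n)b_i(\lambda)\Go',\qquad
\beta_i(\lambda\Ga_j):=\lambda\Ga_j'\quad(j=1,2,3)
\]
define a type-preserving bijection $\beta_i:\Omega\to\Omega'$. It satisfies $\beta_in=\phi_i(n)\beta_i$ and $\beta_is_i=s_i\beta_i$. Setting $\beta_0:=\beta_1$, we have
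\begin{equation}\label{betas}
\beta_i(\omega_i)=\omega_i'\quad\text{and}\quad\beta_i\Ga_i\beta_i\inv=\Ga_i'\qquad(i=0,1,2,3).
\end{equation}

Let $\bar T$ be the incidence tree of sheets and joints, rooted at a joint $c$. For a sheet $A$ let $i(A)$ be the type of its parent, and choose $\tilde\kappa_A\in\kappa_A\Ga$ sending $\omega_{i(A)}$ to that parent. Since $\Ga$ is faithful on $\Omega$, the compact open subgroup $G_c$ acts faithfully on $\bar T$, and so carries the topology of pointwise convergence on $\bar T$. Its image consists of all automorphisms $g$ of the rooted tree $\bar T$ that preserve types and for which the permutation $\tilde\kappa_{gA}\inv g\tilde\kappa_A$ of $\Omega$ lies in $\Ga_{i(A)}$ for every $A$. Indeed, such a $g$ prescribes a map on each sheet, and these maps agree at the joints.

Make the same choices for $G'$, with a root $c'$ of the same type as $c$. Define a type-preserving isomorphism $\Phi:\bar T\to\bar T'$ level by level, starting from $\Phi(c)=c'$. The children of a joint are matched arbitrarily with those of its image, and on the joints of a sheet $A$ we put $\Phi:=\tilde\kappa'_{\Phi A}\,\beta_{i(A)}\,\tilde\kappa_A\inv$. For $g\in G_c$, the permutation attached to $\Phi g\Phi\inv$ at $\Phi A$ is the conjugate by $\beta_{i(A)}$ of the one attached to $g$ at $A$. By \eqref{betas} and symmetry, $\Phi G_c\Phi\inv=G'_{c'}$.
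\end{proof}

To see what does remain visible locally, we need to describe small open subgroups. Fix a node $o$ and an integer $r\geq0$. Let $P$ be the set of nodes within distance $r$ of $o$, let $\cF$ be the finite set of sheets meeting $P$, and let $Z$ be their union. A geodesic between two nodes passes through a node of every sheet with which it shares an edge, so $Z$ is connected.

The two branches at a joint that do not contain $o$ will be called {\em outer}. They are interchanged by an element of $G_o$, and $\cF$ is $G_o$-invariant. Hence a joint of $Z$ lies either in three sheets of $\cF$ or in just one. In the second case we call it a {\em frontier} joint. Observe that
\begin{equation}\label{frontier}
\text{a joint of type $0$ in three sheets of $\cF$ has all its neighbours in $P$,}
\end{equation}
because its two outer neighbours are the nodes of their sheets nearest to $o$, and the third is nearer still.

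Let $K$ be the subgroup of $G$ fixing all vertices in or adjacent to $P$, and let $R\subset K$ be the subgroup fixing $Z$ pointwise. Both are normal in $G_o$. As $r$ varies, the groups $K$ form a base of neighbourhoods of the identity.

\begin{lemma}\label{small}
For $A\in\cF$ let $N_A$ be the subgroup of $N$ fixing the leaves adjacent to $\kappa_A\inv(P\cap A)$. Then
\begin{enumerate}
\item[(i)] $g\mapsto(g_A)_{A\in\cF}$ induces an isomorphism $K/R\cong\prod_{A\in\cF}N_A$;
\item[(ii)] if $U$ is a subgroup with $K\subset U\subset G_o$, then every homomorphism $\pi$ of $U$ onto a nonabelian finite simple group is trivial on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $g\in K$ fixes a node of each $A\in\cF$, so $g_A\in N$, and then $g_A\in N_A$. The kernel is $R$. Given $(n_A)\in\prod N_A$, the maps $\kappa_An_A\kappa_A\inv$ fix all joints of nonzero type, and by \eqref{frontier} they fix the joints of type $0$ common to several sheets of $\cF$. So they define an automorphism of $Z$, and Lemma \ref{extension} extends it to an element of $K$. This proves (i).

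For a frontier joint $c$, let $R_c$ be the subgroup supported in the union of the two outer branches, and let $L_c$ and $L_c'$ be the subgroups supported in one or the other. By (c), the $R_c$ are normal subgroups of $R$ that generate a dense subgroup. By (b) and (c), $L_c\times L_c'$ has index $2$ in $R_c$, and its two factors are conjugate. All these groups are subnormal in $U$, so $\pi$ is trivial or surjective on each. It cannot be surjective on both of the commuting groups $L_c$ and $L_c'$, so it is trivial on both. Then $|\pi(R_c)|\leq2$, whence $\pi(R_c)=1$.
\end{proof}

From now on $S:=\Alt(5)$. A {\em chief factor} of a profinite group $U$ is a quotient $U_1/U_2$, where $U_2\subsetneq U_1$ are open normal subgroups of $U$ with no normal subgroup of $U$ strictly between them.

\begin{definition}
The graph $\cD(U)$ of a profinite group $U$ has as vertices the open normal subgroups $M$ with $U/M\cong S$. Distinct vertices $M$ and $M'$ are adjacent if $M\cap M'$ is the centralizer in $U$ of a chief factor.
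\end{definition}

\begin{lemma}\label{chief}
Let $U$ be a compact subgroup of $\Aut(T)$. Each chief factor of $U$ is centralized by the pointwise stabilizer $U_{(O)}$ of some $U$-orbit $O$ of vertices.
\end{lemma}

\begin{proof}
Let $U_1/U_2$ be a chief factor. As $U_2$ is open, there are orbits $O_1,\dots,O_k$ with $U_1\cap\bigcap_{j\leq k}U_{(O_j)}\subset U_2$. Take $k\geq1$ minimal. The normal subgroup $Q:=U_1\cap\bigcap_{j<k}U_{(O_j)}$ is not contained in $U_2$, so $QU_2=U_1$. Finally, $[Q,U_{(O_k)}]\subset Q\cap U_{(O_k)}\subset U_2$.
\end{proof}

We now specialize the pair. Given subgroups $H_1$ and $H_2$ of $\La$, the {\em coset graph} $B=B(H_1,H_2)$ is the bipartite graph on $V:=\La/H_1\sqcup\La/H_2$ in which $\lambda H_1$ is adjacent to $\lambda H_2$ for each $\lambda\in\La$. Let $\La$ permute the coordinates of $N:=S^V$, and put
\[
\Go:=\{n\in N: n(H_1),\,n(H_2)\in\Alt(4)\}.
\]
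With $D:=\{1,\dots,5\}^2$ we identify $\Ga/\Go$ with $\La\times D$. Here $\La$ acts on the first factor and
\begin{equation}\label{action}
n(\lambda,d_1,d_2)=\bigl(\lambda,\ n(\lambda H_1)d_1,\ n(\lambda H_2)d_2\bigr).
\end{equation}
This action is faithful, so $(\Ga,\Go)$ is a reduced pair, and we write $G(H_1,H_2)$ for its group. After the identification, $Y$ and $T$ do not depend on $H_1$ and $H_2$. In the rest of the paper $T$ is this fixed tree, whose degrees are $3$ and $28$.

Call two graphs {\em almost isomorphic} if they become isomorphic when finitely many vertices are deleted from each. This is an equivalence relation.

\begin{proposition}\label{rigid}
Let $H_1$ and $H_2$ be torsion-free, let $G=G(H_1,H_2)$, and let $U$ be an open subgroup of $G_o$. Then $\cD(U)$ is almost isomorphic to the disjoint union of a finite, nonzero number of copies of $B(H_1,H_2)$.
\end{proposition}

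\begin{proof}
Choose $r$ so large that $K\subset U$. Let $J$ be the set of $(A,v)\in\cF\times V$ such that $\kappa_A(\lambda)\notin P$ for all $\lambda$ in the coset $v$. It is cofinite in $\cF\times V$, and $K/R\cong S^J$ by Lemma \ref{small}(i) and \eqref{action}. Let $\cF_U$ consist of the sheets in $\cF$ all of whose nodes are fixed by $U$; the sheet of $o$ is one of them. Put $J_U:=J\cap(\cF_U\times V)$. For $a=(A,v)\in J_U$ we have a homomorphism
\[
\pi_a:U\to S,\qquad\pi_a(g):=g_A(v),
\]
which on $K$ is the projection to the coordinate $a$. So the kernels $M_a$ are distinct vertices of $\cD(U)$.

We first show that every vertex $M$ not containing $K$ is one of the $M_a$; this leaves out only finitely many vertices. The normal subgroup $K$ maps onto $U/M$, and $R\subset M$ by Lemma \ref{small}(ii). Hence $M\cap K$ is the kernel of the projection of $K$ to some coordinate $a=(A,v)\in J$. For $g\in G_o$ and $k\in K$ we have $(gkg\inv)_{gA}=g_Ak_Ag_A\inv$. So conjugation by $g$ carries the kernel for $(A,v)$ to the kernel for $(gA,\bar g_Av)$, where $\bar g_A$ is the image of $g_A$ in $\La$.

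Since $U$ normalizes $M\cap K$, it fixes $A$, and its image in $\La$ fixes $v$. That image is finite, because $U$ is compact, and it lies in a conjugate of $H_1$ or $H_2$. Therefore it is trivial, and $a\in J_U$. Now $[M,K]\subset M\cap K\subset M_a$, so $\pi_a(M)$ centralizes $\pi_a(K)=S$. Thus $M\subset M_a$, and $M=M_a$.

It remains to prove that, for distinct $a=(A,v)$ and $a'=(A',v')$ in $J_U$, the vertices $M_a$ and $M_{a'}$ are adjacent if and only if $A=A'$ and $v$ is adjacent to $v'$ in $B$.

Suppose that $A=A'$, $v=\lambda H_1$ and $v'=\lambda H_2$. The node $\kappa_A(\lambda)$ is not in $P$, so by \eqref{frontier} the $25$ joints adjacent to it are frontier joints. The group $U$ permutes them through the surjection $(\pi_a,\pi_{a'}):U\to S\times S$, whose kernel is $M_a\cap M_{a'}$. For an element of this kernel, record at each of these joints whether it interchanges the outer branches. This gives a $U$-equivariant homomorphism
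\[
\varepsilon:M_a\cap M_{a'}\to\mathbb F_2^D=\mathbb F_2^5\otimes\mathbb F_2^5,
\]
which is onto by (b). Let $W\subset\mathbb F_2^5$ be the subspace of vectors with sum zero. As $5$ is odd, $S$ fixes no nonzero vector of $W$, so neither factor of $S\times S$ fixes a nonzero vector of $W\otimes W$. An irreducible submodule $W_0$ of $W\otimes W$ is therefore faithful for $S\times S$. Then $\varepsilon\inv(W_0)/\ker\varepsilon$ is a chief factor with centralizer $M_a\cap M_{a'}$.

Conversely, suppose that $M_a$ and $M_{a'}$ are adjacent. By Lemma \ref{chief} there is a $U$-orbit $O$ with $U_{(O)}\subset M_a\cap M_{a'}$. The joints adjacent to the nodes $\kappa_A(\lambda)$ with $\lambda\in v$ are frontier joints. Let $T_a$ be the union of their outer branches, which is a $U$-invariant set. Choose $g\in K$ whose only nontrivial coordinate in $S^J$ is $a$. It fixes $Z\setminus T_a$ pointwise, so by (c), applied to $Z\cup T_a$, we may assume that $g$ is supported in $T_a$. Since $g\notin M_a$, it moves a point of $O$. Hence $O$ meets $T_a$, and so $O\subset T_a$. In the same way $O\subset T_{a'}$.

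Outer branches at distinct frontier joints are disjoint, and a frontier joint has only one neighbour in $Z$. It follows that $A=A'$ and that the cosets $v$ and $v'$ have a common element. Since $a\neq a'$, they are adjacent in $B$.
\end{proof}

Coset graphs are edge-transitive, so an arbitrary graph has to be hidden inside an edge-transitive one. The words of even length in $\La$ form a free group on $s_1s_2$ and $s_1s_3$. Hence the elements
\[
x_n:=(s_1s_2)^n(s_1s_3)(s_1s_2)^{-n}\qquad(n\in\mathbb N)
\]
freely generate a subgroup $F$ of infinite index in $\La$.

Graphs have no loops or multiple edges. A graph is {\em $3$-connected} if it has at least four vertices and is connected after the deletion of any set of at most two vertices. Let $X$ be a $3$-connected bipartite graph, with sides numbered $1$ and $2$ and with edges numbered by $\mathbb N$. Write $m\sim_in$ if the edges $m$ and $n$ have the same endpoint on side $i$, and set
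\[
H_i(X):=\langle x_m\inv x_n: m\sim_in\rangle\subset F,\qquad B_X:=B(H_1(X),H_2(X)).
\]

\begin{lemma}\label{blocks}
Every $3$-connected subgraph of $B_X$ lies in a maximal one, and the maximal ones are isomorphic to $X$. Each edge $e$ lies in infinitely many of them, and any two of these have only the endpoints of $e$ in common.
\end{lemma}

\begin{proof}
Write a nontrivial element of $H_i:=H_i(X)$ as
\begin{equation}\label{word}
x_{m_1}\inv x_{n_1}\cdots x_{m_k}\inv x_{n_k}
\end{equation}
with $m_j\sim_in_j$ and $k$ minimal. Since $\sim_i$ is an equivalence relation, $m_j\neq n_j$ and $n_j\neq m_{j+1}$, so this word is reduced. As $X$ has no multiple edges, it follows that $H_1\cap H_2=1$. We may thus identify $\lambda\in\La$ with the edge $\{\lambda H_1,\lambda H_2\}$. It also follows that $x_m\inv x_n\in H_i$ only if $m\sim_in$. So for each $\lambda$ the edges $\lambda x_n$, $n\in\mathbb N$, form a subgraph $X_\lambda$ isomorphic to $X$.

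Form an auxiliary graph $I$ whose vertices are the edges of $B_X$ and the symbols $X_\lambda$, with $X_\lambda$ joined to each $\lambda x_n$. The paths without backtracking in $I$ from an edge $\mu$ to an edge $\nu$ correspond to the reduced expressions of $\mu\inv\nu$ of the shape \eqref{word}. Hence $I$ is a forest. By the first paragraph, if $\mu$ and $\nu$ share a vertex $v$, then they are joined by a path in $I$, and every edge of $B_X$ on this path contains $v$. Consequently, for every edge $e$,
\begin{equation}\label{separate}
\text{edges sharing a vertex not on $e$ lie in one component of $I\setminus\{e\}$.}
\end{equation}

Let $\mu\neq\nu$ be edges of a $3$-connected subgraph $C$. They lie in one component of $I$, because $C$ is connected. Suppose some edge $e$ lies strictly between them in $I$. Each of $\mu$ and $\nu$ has an endpoint not on $e$, and these endpoints are joined in $C$ by a path avoiding the endpoints of $e$. This contradicts \eqref{separate}. So the edges of $C$ are pairwise at distance $2$ in the forest $I$. They therefore have a common neighbour $X_\lambda$, that is, $C\subset X_\lambda$.

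Distinct $X_\lambda$ share at most one edge, so they are exactly the maximal $3$-connected subgraphs. Those containing $e$ are the $X_{ex_n\inv}$. They lie in different components of $I\setminus\{e\}$, and the last assertion follows from \eqref{separate}.
\end{proof}

The graphs with vertex set $\mathbb N$ form a compact metrizable space. So do the closed subgroups of $\Aut(T)$, with the Chabauty topology. The Borel structure of the latter space is generated by the sets $\{G:G\cap C\neq\emptyset\}$, with $C\subset\Aut(T)$ compact and open. Let $\sS_T\subset\sS$ be the subspace of cocompact, nondiscrete, abstractly simple subgroups, with the induced Borel structure. A {\em Borel reduction} of one equivalence relation to another is a Borel map under which two points are equivalent if and only if their images are.

\begin{theorem}\label{mainthm}
There is a Borel map $\Delta\mapsto G_\Delta$ from the graphs on $\mathbb N$ to $\sS_T$ such that $G_\Delta$ and $G_{\Delta'}$ are locally isomorphic if and only if $\Delta\cong\Delta'$. All the groups $G_\Delta$ are compactly presented.
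\end{theorem}

\begin{proof}
Let $X(\Delta)$ be the incidence graph whose first side is $\mathbb N\times\{1,2,3,4\}$ and whose second side consists of the following subsets of it:
\begin{itemize}
\item all subsets with three elements;
\item the sets $\{n\}\times\{1,2,3,4\}$ for $n\in\mathbb N$;
\item the sets $\{m,n\}\times\{1,2,3,4\}$ for the edges $\{m,n\}$ of $\Delta$.
\end{itemize}
After two vertices are deleted, any two remaining points lie in a remaining triple, and each remaining subset contains a remaining point. So $X(\Delta)$ is $3$-connected. Its vertices of degrees $4$ and $8$, with the inclusions between their neighbourhoods, give back $\Delta$. Thus $X(\Delta)\cong X(\Delta')$ implies $\Delta\cong\Delta'$. Conversely, an isomorphism $\Delta\cong\Delta'$ induces an isomorphism $X(\Delta)\cong X(\Delta')$ that preserves the sides.

Fix an enumeration of all pairs formed by a point and a finite set of points, and number the edges of $X(\Delta)$ in that order. Define
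\[
G_\Delta:=G\bigl(H_1(X(\Delta)),H_2(X(\Delta))\bigr).
\]
By Proposition \ref{simple}, this is a compactly presented group in $\sS_T$. Below we write $X=X(\Delta)$ and $H_j=H_j(X)$, and use primes for the objects attached to $\Delta'$.

Assume $\Delta\cong\Delta'$. The induced bijection between the edges of $X$ and $X'$ permutes the $x_n$, so it defines an automorphism $\alpha$ of $F$ with $\alpha(H_j)=H_j'$ for $j=1,2$. Fix $i\in\{1,2,3\}$. Since $F$ is torsion-free, $s_i$ has no fixed point on $\La/F$. We may therefore choose a transversal for $\La/F$ that contains $1$ and is invariant under left multiplication by $s_i$. Put
\[
b_i(tf):=t\,\alpha(f)\qquad\text{for $t$ in the transversal and $f\in F$.}
\]
This permutation of $\La$ fixes $1$, commutes with left multiplication by $s_i$, and satisfies $b_i(\lambda H_j)=b_i(\lambda)H_j'$. So it induces an $s_i$-equivariant bijection $V\to V'$, and hence an $s_i$-equivariant isomorphism $\phi_i:S^V\to S^{V'}$. Because
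\[
\lambda\Go\lambda\inv=\{n: n(\lambda H_1),\,n(\lambda H_2)\in\Alt(4)\},
\]
$\phi_i$ maps $\lambda\Go\lambda\inv$ onto $b_i(\lambda)\Go'b_i(\lambda)\inv$. By Proposition \ref{flexible}, $G_\Delta$ and $G_{\Delta'}$ are locally isomorphic.

Assume next that $G_\Delta$ and $G_{\Delta'}$ have isomorphic compact open subgroups $U$ and $U'$. After shrinking them we may suppose that both fix $o$. We have $\cD(U)\cong\cD(U')$. By Proposition \ref{rigid} there are nonempty finite disjoint unions $E$ and $E'$ of copies of $B_X$ and $B_{X'}$, and finite sets of vertices $V_0$ and $V_0'$, such that $E\setminus V_0\cong E'\setminus V_0'$.

The graph $B_{X'}$ has infinitely many components, since $H_1'$ and $H_2'$ lie in $F$. So some component $C'$ of $E'$ misses $V_0'$. It is isomorphic to a component $C$ of $E\setminus V_0$. Pick an edge $e$ of $C$. By Lemma \ref{blocks}, one of the maximal $3$-connected subgraphs of $E$ through $e$ misses $V_0$. This subgraph is isomorphic to $X$, and it is a maximal $3$-connected subgraph of $C$. But all maximal $3$-connected subgraphs of $C'$ are isomorphic to $X'$. Hence $X\cong X'$, and $\Delta\cong\Delta'$.

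Finally we check that the map is Borel. Every $G_\Delta$ is contained in $G(\{1\},\{1\})$. For $g$ in the latter group write $g_A=n_A\bar g_A$, with $\bar g_A\in\La$ and $n_A=(n_A^1,n_A^2)\in S^\La\times S^\La$. By \eqref{action}, $g\in G_\Delta$ if and only if
\[
n_A^j(\lambda x_m)=n_A^j(\lambda x_n)\qquad\text{for all $A$, $\lambda$, $j$ and all $m\sim_jn$.}
\]
Each of these equations is a clopen condition on $g$, and each relation $m\sim_jn$ is a clopen condition on $\Delta$. So $\{(\Delta,g):g\in G_\Delta\}$ is closed. For compact $C\subset\Aut(T)$, the set $\{\Delta:G_\Delta\cap C\neq\emptyset\}$ is then the projection of a compact set, and hence is closed.
\end{proof}

Isomorphism of structures on $\mathbb N$ in any countable language is Borel reducible to isomorphism of graphs on $\mathbb N$, and the latter relation is not Borel \cite{fs}, see also \cite[Chapter 13]{gao}. The theorem therefore has the following consequence.

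\begin{corollary}\label{maincor}
Isomorphism of structures on $\mathbb N$ in any countable language is Borel reducible to local isomorphism on $\sS_T$. Local isomorphism is not a Borel relation on $\sS_T$. In particular, no Borel map from $\sS_T$ to a Polish space is a complete invariant for it.
\end{corollary}

\begin{remark}\label{isoborel}
By contrast, isomorphism of topological groups is a Borel relation on $\sS_T$, so local isomorphism is not Borel reducible to it.

To see this, consider for each integer $k\geq1$ the triples $(G,G',f)$ with the following properties. The groups $G$ and $G'$ are closed in $\Aut(T)$, and $f$ is a quasi-isometry of the vertex set of $T$ with constants $k$ and $d(fo,o)\leq k$. Moreover, every $g\in G$ is related to some $g'\in G'$, and vice versa, by
\[
d(fgx,g'fx)\leq k\qquad\text{for all vertices }x.
\]
A bound on $d(go,o)$ gives one on $d(g'o,o)$ and conversely, so the condition passes to limits. These triples thus form a compact set.

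If $G,G'\in\sS_T$ are isomorphic, the \v Svarc--Milnor lemma \cite{ch} provides such a triple for some $k$. Conversely, the identity is the only automorphism of $T$ with bounded displacement, so in any such triple $g\mapsto g'$ is a group isomorphism. Its graph is closed, and hence it is a homeomorphism by the open mapping theorem. Isomorphism on $\sS_T$ is therefore the restriction of a countable union of compact relations.
\end{remark}

\section{Examples}

\begin{example}
The invariant $\cD(U)$ already separates the simplest members of the family. If $H_1=H_2=\{1\}$, the coset graph is a disjoint union of edges. If $H_1=\{1\}$ and $H_2=\langle s_1s_2\rangle$, it is a disjoint union of infinitely many infinite stars. By Proposition \ref{rigid} the two simple groups are not locally isomorphic, although at each vertex of $T$ they induce the same permutation group on the neighbours.
\end{example}

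\begin{example}
The absence of real-valued invariants can be seen without \cite{fs}. For $E\subset\mathbb Z$, let $\Delta_E$ be the line $\mathbb Z$ with a pendant vertex attached at each point of $E$, its vertices being numbered by $\mathbb N$ in a Borel way. By Theorem \ref{mainthm}, the groups $G_{\Delta_E}$ and $G_{\Delta_{E'}}$ are locally isomorphic exactly when $E'=\pm E+k$ for some $k\in\mathbb Z$. These classes of subsets are countable, so the compactly presented groups in $\sS$ fall into $2^{\aleph_0}$ local isomorphism classes.

Moreover, any real-valued Borel invariant of local isomorphism yields a shift-invariant Borel function on $\{0,1\}^{\mathbb Z}$. By ergodicity of the Bernoulli measure it is constant almost everywhere. So it takes one value on uncountably many local isomorphism classes.
\end{example}

\begin{example}
Kechris, Nies and Tent \cite{knt} proved that isomorphism of second countable profinite groups is Borel reducible to isomorphism of countable graphs. Composing their reduction with ours attaches to each such profinite group $Q$ a group $G_Q\in\sS_T$, with $Q\cong Q'$ if and only if $G_Q$ and $G_{Q'}$ are locally isomorphic. A local classification of the simple groups acting cocompactly on the single tree $T$ would thus contain a classification of all second countable profinite groups.

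\begin{remark}
These are lower bounds. We do not know whether local isomorphism on $\sS_T$ is in turn Borel reducible to isomorphism of countable graphs.
\end{remark}
\end{example}

\begin{thebibliography}{20}

\bibitem{bew} Y. Barnea, M. Ershov and T. Weigel, {\em Abstract commensurators of profinite groups}, Trans. Amer. Math. Soc. {\bf 363} (2011), 5381--5417.

\bibitem{bm} M. Burger and S. Mozes, {\em Groups acting on trees: from local to global structure}, Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 92} (2000), 113--150.

\bibitem{cdm} P.-E. Caprace and T. De Medts, {\em Simple locally compact groups acting on trees and their germs of automorphisms}, Transform. Groups {\bf 16} (2011), 375--411.

\bibitem{cm} P.-E. Caprace and N. Monod, {\em Future directions in locally compact groups: a tentative problem list}, in: New Directions in Locally Compact Groups, London Math. Soc. Lecture Note Ser. {\bf 447}, Cambridge Univ. Press, 2018.

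\bibitem{crw} P.-E. Caprace, C. D. Reid and G. A. Willis, {\em Locally normal subgroups of totally disconnected groups. Part II: compactly generated simple groups}, Forum Math. Sigma {\bf 5} (2017), e12.

\bibitem{cw} P.-E. Caprace and G. A. Willis, {\em A totally disconnected invitation to locally compact groups}, Proceedings of the International Congress of Mathematicians 2022.

\bibitem{cas} I. Castellano et al., {\em Uncountably many local isomorphism types of compactly generated simple groups}, announcement (2026); bibliographic details given from memory.

\bibitem{cle} J. D. Clemens, {\em Isomorphism of homogeneous structures}, Notre Dame J. Form. Log. {\bf 50} (2009), 1--22.

\bibitem{ch} Y. Cornulier and P. de la Harpe, Metric Geometry of Locally Compact Groups, EMS Tracts in Mathematics {\bf 25}, 2016.

\bibitem{fs} H. Friedman and L. Stanley, {\em A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic {\bf 54} (1989), 894--914.

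\bibitem{gao} S. Gao, Invariant Descriptive Set Theory, CRC Press, 2009.

\bibitem{knt} A. S. Kechris, A. Nies and K. Tent, {\em The complexity of topological group isomorphism}, J. Symbolic Logic {\bf 83} (2018), 1190--1203.

\bibitem{ll} M. Laca and N. S. Larsen, {\em Hecke algebras of semidirect products}, Proc. Amer. Math. Soc. {\bf 131} (2003), 2189--2199.

\bibitem{rs} C. D. Reid and S. M. Smith, {\em Groups acting on trees with Tits' independence property (P)}, arXiv:2002.11766.

\bibitem{smi} S. M. Smith, {\em A product for permutation groups and topological groups}, Duke Math. J. {\bf 166} (2017), 2965--2999.

\bibitem{tit} J. Tits, {\em Sur le groupe des automorphismes d'un arbre}, in: Essays on Topology and Related Topics, Springer, 1970, 188--211.

\end{thebibliography}
\end{document}
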